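\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Squarefree values of additive polynomials]{Squarefree values of additive polynomials\\ in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every additive polynomial of degree $k \geq 5$ in at least $k$ variables takes infinitely many squarefree values, unless it has a fixed square divisor. It is also enough to have $0.82k+2$ variables, or $0.74k+2$ in the case of diagonal forms.
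\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

A polynomial without repeated factors is expected to take infinitely many squarefree values unless a congruence prevents it. We study this problem for the additive polynomials
\begin{align} \label{def-F}
F(\mathbf{x}) = c + f_1(x_1) + \dots + f_s(x_s),
\end{align}
where $c \in \Z$ and the $f_i \in \Z[x]$ are non-constant. The degree of $F$ is $k = \max_i \deg f_i$. For a finite set $\cB \subset \Z^s$ put
\begin{align*}
M(\cB) = \#\{\mathbf{x} \in \cB : F(\mathbf{x}) \mbox{ is squarefree}\}.
\end{align*}
The local densities and their product are given by
\begin{align*}
\rho(d) = d^{-2s}\, \#\{\mathbf{x} \bmod d^2 : d^2 | F(\mathbf{x})\}
\mbox{\quad and \quad} \fS = \prod_p (1-\rho(p)).
\end{align*}
We call $F$ \emph{admissible} if $\rho(p) < 1$ for every prime $p$. The standard conjecture predicts that $M(\cB)/|\cB|$ tends to $\fS$ when $\cB$ runs through expanding boxes; see \cite{KV}, for example.

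Granville \cite{Gra} and Poonen \cite{P} deduced versions of this conjecture for general polynomials from the $abc$-conjecture. Unconditional results cover cubics in one variable (Erd\H{o}s \cite{E} and Hooley \cite{Ho}), binary forms of degree at most six (Greaves \cite{Gre}) and, in the recent preprint \cite{O}, quartics in one variable. Decomposable forms \cite{X} and discriminants \cite{BSW} can be treated in large degree by means of their algebraic structure. Among polynomials with separated variables, Kowalski \cite{K} dealt with sums of at least three cubics, Sanjaya and Wang \cite{SW} with $x^4+y^3$, and Kowalski and Vaughan \cite{KV} with the sum of a fourth power and a cubic form. For arbitrary degree we have the following special case of a theorem of Destagnol and Sofos \cite{DS}.

\begin{theorem} \label{DS-Thm}
If all $f_i$ have degree $k \geq 3$ and $s > (k-1)2^k/3$, then $M([1,P]^s) = \fS P^s + O(P^{s-\delta})$ for some $\delta > 0$.
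\end{theorem}

Here and below, intervals and boxes are identified with their sets of integer points.

More is known about the form $x_1^k + \dots + x_s^k$ if one only asks for existence. Br\"udern and Wooley \cite{BW} showed that it represents infinitely many primes when $s \geq 2.135k+4$, and that every large integer is then the sum of a prime and $s$ positive $k$-th powers. We know of no better bound for large $k$ in the literature with squarefree numbers in place of primes. The recent linear bounds in Waring's problem \cite{CD}, \cite{D} need more variables than this.

The main results of this paper reach the range $s < k$, in which the sums of $s$ positive $k$-th powers have density zero. The first one settles the existence problem for all additive polynomials with $s \geq k \geq 5$.

\begin{theorem} \label{main-Thm}
Let $F$ be admissible of degree $k \geq 5$ and suppose that
\begin{align*}
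s \geq \min(k, \beta k + 2), \mbox{\quad where \quad} \beta = 2\log(3/2) = 0.8109\ldots
\end{align*}
Then $F$ takes infinitely many squarefree values. More precisely, there are $\theta_1,\dots,\theta_s,\delta > 0$ such that the boxes $\cB = \prod_{i} (N^{\theta_i}, 2N^{\theta_i}]$ satisfy
\begin{align} \label{asymp}
M(\cB) = \big(\fS + O(N^{-\delta})\big) |\cB|.
\end{align}
If for every prime $p$ there is an $\mathbf{x}$ with $p \nmid x_1 \cdots x_s$ and $p^2 \nmid F(\mathbf{x})$, then $F$ takes infinitely many squarefree values at points with prime coordinates.
\end{theorem}

For pure powers we need fewer variables and obtain the correct order of magnitude in cubes.

\begin{theorem} \label{diag-Thm}
Let $k \geq 5$, let $a_1,\dots,a_s$ be non-zero integers and suppose that
\begin{align*}
s \geq \min(k, \gamma k + 2), \mbox{\quad where \quad} \gamma = 1/3 + \log(3/2) = 0.7387\ldots
\end{align*}
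If $F = c + a_1x_1^k + \dots + a_sx_s^k$ is admissible, then $M([1,P]^s) \gg P^s$ for large $P$, uniformly for $|c| \leq 2sP^k$. In particular, every large integer $n$ has $\gg n^{s/k}$ representations as the sum of a positive squarefree number and $s$ positive $k$-th powers.
\end{theorem}

For $k = 100$ this requires $76$ variables, while the bound of \cite{BW} requires $218$. We are not able to prove the asymptotic formula in cubes with a linear number of variables, but about $k^2/9$ are sufficient.

\begin{theorem} \label{cube-Thm}
Suppose that all $f_i$ have degree $k \geq 3$, put $j = \lceil k/3 \rceil$ and let $s > \min(2^j, j(j+1))$. Then there is a $\delta > 0$ such that
\begin{align*}
M([1,P]^s) = \fS P^s + O(P^{s-\delta}),
\end{align*}
uniformly for $|c| \leq 2sP^k$.
\end{theorem}

Thus the conjectured formula holds for sextics in $5$ variables and in degree nine for $9$ variables. Theorem \ref{DS-Thm} needs $107$ and $1366$ variables in these cases.

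All three results come from one estimate for sums of three sparse sets, two of which are arbitrary. It is convenient to state it in probabilistic language. For an integer-valued random variable $X$ write
\begin{align*}
\kappa(X) = \sum_n \PP(X = n)^2.
\end{align*}
If $X$ is uniformly distributed on a finite set, then $1/\kappa(X)$ is the size of this set.

\begin{theorem} \label{tail-Thm}
Let $g \in \Z[x]$ have degree $l \geq 1$, let $C \geq 1$ and put $\eta = 2^{-l}/(18l)$. Let $X$, $Y$ and $z$ be independent integer-valued random variables such that $z$ is uniformly distributed on $(0,N^{1/l}]$ or on $(N^{1/l},2N^{1/l}]$, and
\begin{align*}
|X|, |Y| \leq CN, \qquad \kappa(X), \kappa(Y) \leq CN^{-1/3+\eta}.
\end{align*}
Then for $1 \leq D \leq N^{1/3}$ and $\epsilon > 0$ the sum $W = X + Y + g(z)$ satisfies
\begin{align*}
\PP\big(d^2 | W \mbox{ for some } d > D\big) \ll_{g,C,\epsilon} N^{\epsilon} D^{-\eta}.
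\end{align*}
\end{theorem}

A sum of $h$ polynomials of degree $k$, in variables of size $O(N^{1/k})$, takes only $O(N^{h/k})$ values. The limit of our approach is therefore about $2k/3$ variables. The gap between $2/3$ and the constants $\beta$ and $\gamma$ is caused only by the bounds for $\kappa$ which we insert.

\section{Notation and Lemmata} \label{Prep}

We write $e(x) = \exp(2\pi i x)$ and denote the greatest common divisor of $a$ and $b$ by $(a;b)$. The parameter $N$ is assumed to be large. Statements containing $\epsilon$ hold for every $\epsilon > 0$. Implied constants may depend on $\epsilon$, $C$, $g$ and $f_1,\dots,f_s$, but not on $c$ as long as $|c| \leq 2sN$.

The exponential sum of an integer-valued random variable $X$ is $S_X(\alpha) = \EE\, e(\alpha X)$. For independent $X_1,\dots,X_h$, Parseval's identity and H\"older's inequality give
\begin{align} \label{Hoelder}
\kappa(X_1 + \dots + X_h) = \int_0^1 \prod_{i \leq h} |S_{X_i}(\alpha)|^2 \,d\alpha
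\leq \prod_{i \leq h} \Big( \int_0^1 |S_{X_i}(\alpha)|^{2h} \,d\alpha \Big)^{1/h}.
\end{align}
The identity also shows that adding an independent summand cannot increase $\kappa$.

In the next three lemmata, and in Sections \ref{Small} and \ref{Large}, we work under the assumptions of Theorem \ref{tail-Thm}. Put
\begin{align*}
L = N^{1/3}, \qquad \sigma = 18\eta = 2^{-l}/l, \qquad
T(q) = \frac{1}{q} \sum_{\substack{1 \leq a \leq q \\ (a;q) = 1}} |S_W(a/q)|.
\end{align*}
By orthogonality, we have for every $m \geq 1$ the inequality
\begin{align} \label{orth}
\PP(m|W) = \frac{1}{m} \sum_{b=1}^m S_W(b/m) \leq \sum_{q|m} \frac{q}{m}\, T(q).
\end{align}

The idea of the proof is to estimate $T(q)$ only on average over $q$. A non-zero difference of two values of $X$ has few divisors. This gives an $L^2$-bound for $S_X$ at rational points which depends on the number of moduli and not on their size, so squares are as good as any other moduli. On its own this bound just fails to be useful, but any pointwise power saving from the third summand $g(z)$ is then enough.

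The $L^2$-bound rests on the same observation as Gallagher's larger sieve \cite{Ga} and Br\"udern's pruning lemma \cite{Br}.

\begin{lemma} \label{L2-est}
For every finite set $\cQ$ of positive integers we have
\begin{align*}
\sum_{q \in \cQ} \frac{1}{q} \sum_{a=1}^q |S_X(a/q)|^2 \ll N^{\epsilon} + |\cQ| N^{\eta}/L,
\end{align*}
and the same is true for $Y$.
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. The left hand side equals $\sum_{q \in \cQ} \PP(q | X - X')$. The event $X = X'$ contributes $|\cQ|\kappa(X)$. Otherwise we have $0 < |X-X'| \leq 2CN$, and $X - X'$ has $O(N^\epsilon)$ divisors.
\end{proof}

\begin{lemma} \label{Weyl}
For $q \leq L^2$ and $(a;q) = 1$ we have $S_{g(z)}(a/q) \ll N^{\epsilon} q^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $b$ be the leading coefficient of $g$. We may assume that $q > |b|$. The denominator of $ab/q$ in lowest terms lies between $q/|b| > 1$ and $q$. Weyl's inequality \cite[Lemma 2.4]{V}, or the summation of a geometric series if $l = 1$, shows that
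\begin{align*}
S_{g(z)}(a/q) \ll N^\epsilon \big(q^{-1} + N^{-1/l} + q/N\big)^{2^{1-l}}.
\end{align*}
Since $q \leq N^{2/3}$, each of the three terms in the bracket is at most $q^{-1/(2l)}$.
\end{proof}

These two estimates combine to give the only information about $T(q)$ that we need.

\begin{lemma} \label{T-est}
Let $1 \leq Q \leq L$ and let $\cQ \subset [Q,L^2]$ be a set of $O(LN^\eta)$ integers. Then
\begin{align*}
\sum_{q \in \cQ} T(q) \ll N^\epsilon Q^{-\sigma/2}.
\end{align*}
\end{lemma}

\begin{proof}
Independence gives $|S_W| \leq |S_{g(z)}|\,(|S_X|^2 + |S_Y|^2)$. For any non-empty $\cQ' \subset \cQ$, Lemmata \ref{L2-est} and \ref{Weyl} therefore imply
\begin{align*}
\sum_{q \in \cQ'} T(q) \ll N^\epsilon (\min \cQ')^{-\sigma} \big(1 + |\cQ'| N^\eta/L\big).
\end{align*}
There are at most $LN^{-\eta}$ moduli with $q \leq LN^{-\eta}$, so these contribute $O(N^\epsilon Q^{-\sigma})$. The contribution of the remaining moduli is
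\begin{align*}
\ll N^\epsilon (LN^{-\eta})^{-\sigma} N^{2\eta} \leq N^\epsilon L^{-\sigma} N^{3\eta} = N^\epsilon L^{-\sigma/2},
\end{align*}
which is acceptable because $Q \leq L$.
\end{proof}

We close this section with a known mean value estimate, which will be used to bound $\kappa$. It is due to Hua for the exponent $2^j$. For the exponent $j(j+1)$ the argument goes back to Bourgain \cite{Bo}.

\begin{lemma} \label{Hua}
Let $f \in \Z[x]$, let $1 \leq j \leq \deg f$ and put $2h = \min(2^j, j(j+1))$. For every interval $I \subset [1,2P]$ we have
\begin{align*}
\int_0^1 \Big| \sum_{x \in I} e(\alpha f(x)) \Big|^{2h} \,d\alpha \ll_f P^{2h-j+\epsilon}.
\end{align*}
\end{lemma}

\begin{proof}
The integral counts the solutions of an equation, so we can take $I = [1,2P]$. The case $2h = 2^j$ is Hua's lemma \cite[Theorem 4]{Hu}. If $2h = j(j+1)$, let $\varphi_1,\dots,\varphi_j$ be the polynomials $x,\dots,x^{j-1},f(x)$. Their Wronskian $\det(\varphi_v^{(u)})_{1 \leq u,v \leq j}$ is a non-zero multiple of $f^{(j)}$ and does not vanish identically. Under this condition, Wooley \cite[Theorem 1.1]{W2} has shown that the system
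\begin{align*}
\sum_{i \leq h} \big(\varphi_v(x_i) - \varphi_v(y_i)\big) = n_v \qquad (1 \leq v \leq j)
\end{align*}
has $O(P^{h+\epsilon})$ solutions with $x_i,y_i \in I$ when all $n_v$ are zero. By orthogonality and the triangle inequality, the same bound holds for arbitrary $n_v$. Take $n_j = 0$ and sum over the $O(P^{j(j-1)/2})$ possible values of $n_1,\dots,n_{j-1}$. The result follows from $h + j(j-1)/2 = 2h-j$.
\end{proof}

\section{Upper Bounds for $d \leq N^{1/3}$} \label{Small}

We begin the proof of Theorem \ref{tail-Thm} with the divisors in the range $D < d \leq L$, to which Lemma \ref{T-est} applies almost directly. Let $\cQ$ be the set of all positive divisors of the numbers $d^2$ with $d \leq L$. Then $\cQ \subset [1,L^2]$ and $|\cQ| \ll LN^\epsilon$. From \eqref{orth} we get
\begin{align*}
\sum_{D < d \leq L} \PP(d^2|W) \leq \sum_{q \in \cQ} T(q) \sum_{\substack{d > D \\ q|d^2}} \frac{q}{d^2}.
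\end{align*}
Write $q = q_1q_2^2$ with $q_1$ squarefree. Then $q|d^2$ holds precisely when $d = q_1q_2u$ for an integer $u$. Since $q_1q_2 \leq q \leq (q_1q_2)^2$, the inner sum is at most
\begin{align*}
\sum_{u > D/q} u^{-2} \ll \min(1, q/D).
\end{align*}
Apply Lemma \ref{T-est} with $Q = 1$ to the moduli $q \leq D^{1/2}$, and with $Q = D^{1/2}$ to the others. This gives
\begin{align} \label{small-est}
\sum_{D < d \leq L} \PP(d^2|W) \ll N^\epsilon \big(D^{-1/2} + D^{-\sigma/4}\big) \ll N^\epsilon D^{-\eta}.
\end{align}

\section{Upper Bounds for $d > N^{1/3}$} \label{Large}

In the remaining range there are too many values of $d$, but only few complementary divisors $W/d^2$. As in Hooley's treatment of cubics \cite{Ho}, we fix the complementary divisor and sieve for squares. We do this with the square sieve of Heath-Brown \cite{HB}. The average over the sieving primes is absorbed into the set of moduli in Lemma \ref{T-est}.

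By conditioning on $Y$ and $z$ we see that
\begin{align} \label{zero-est}
\PP(W = 0) \leq \max_n \PP(X = n) \leq \kappa(X)^{1/2} \ll N^{-\eta}.
\end{align}
Let $U$ be the probability that $W \neq 0$ and $d^2|W$ for some $d > L$. In this event we have $W = \pm td^2$ with $1 \leq t \leq K$, where $K$ is a constant multiple of $L$. Put $R = N^{\eta/2}$ and let $\cP$ be the set of primes in $(R,2R]$, so that $|\cP| \gg R/\log N$. Only $O(1)$ of these primes divide $d$. Hence the sum of the Legendre symbols $(\pm W/t \,|\, p)$ over $p \in \cP$ is at least $|\cP|/2$. Square this sum, take expectations and sum over $t$ and both signs. In terms of the Jacobi symbol, we arrive at
\begin{align} \label{sq-sieve}
U \ll |\cP|^{-2} \sum_{p,p' \in \cP} \sum_{t \leq K} |\EE\, \psi_{t,pp'}(W)|,
\end{align}
where $\psi_{t,m}(n) = \big(\frac{n/t}{m}\big)$ if $t|n$ and $\psi_{t,m}(n) = 0$ otherwise.

For $p = p'$ we use \eqref{orth} and Lemma \ref{T-est} to bound the sum over $t$ by
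\begin{align*}
\sum_{t \leq K} \PP(t|W) \leq \sum_{q \leq K} T(q) \sum_{\substack{t \leq K \\ q|t}} \frac{q}{t} \ll N^\epsilon.
\end{align*}
These terms contribute $O(N^\epsilon/R)$ to \eqref{sq-sieve}.

Now let $m = pp'$ with $p \neq p'$. The function $\psi_{t,m}$ has period $tm$ and the Fourier expansion
\begin{align*}
\psi_{t,m}(n) = \sum_{b=1}^{tm} c_b\, e\Big(\frac{bn}{tm}\Big), \qquad
c_b = \frac{1}{tm} \sum_{u=1}^m \Big(\frac{u}{m}\Big) e\Big(-\frac{bu}{m}\Big).
\end{align*}
The last sum is a Gauss sum for a primitive character modulo $m$. Thus $|c_b| = t^{-1}m^{-1/2}$ if $(b;m) = 1$, and $c_b = 0$ otherwise. In the first case we have $(b;tm) = (b;t)$, so the denominator of $b/(tm)$ in lowest terms is $vm$ for a divisor $v$ of $t$. It follows that
\begin{align*}
\sum_{t \leq K} |\EE\, \psi_{t,m}(W)| \leq m^{1/2} \sum_{t \leq K} \sum_{v|t} \frac{v}{t}\, T(vm)
\ll R \log N \sum_{v \leq K} T(vm).
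\end{align*}
The products $vpp'$ are at most $4KR^2 \ll LN^\eta$, and in particular at most $L^2$. Each integer arises $O(N^\epsilon)$ times in this form. Another application of Lemma \ref{T-est} with $Q = 1$ gives
\begin{align*}
\sum_{p \neq p'} \sum_{v \leq K} T(vpp') \ll N^\epsilon.
\end{align*}
The terms with $p \neq p'$ therefore also contribute $O(N^\epsilon/R)$ to \eqref{sq-sieve}, and
\begin{align*}
U \ll N^{\epsilon - \eta/2} \ll N^\epsilon D^{-\eta}.
\end{align*}
Together with \eqref{small-est} and \eqref{zero-est}, this proves Theorem \ref{tail-Thm}.

\section{Asymptotic Formulae} \label{Asymp}

We return to the polynomial \eqref{def-F}. With the large square divisors under control, only a routine sieve argument is left, for which we need a bound on the local densities.

\begin{lemma} \label{local}
Let $s \geq 2$. Then $\rho(p) \ll p^{-2}$ for primes $p$, and $\rho(d) \ll d^{-2+\epsilon}$ for squarefree $d$. If $F$ is admissible, then $\fS \gg 1$. These bounds are uniform in $c$.
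\end{lemma}

\begin{proof}
For the first bound we can assume that $p$ is so large that neither $f_1'$ nor $f_2'$ is the zero polynomial modulo $p$. The proportion of $\mathbf{x}$ with $p | f_1'(x_1)$ and $p | f_2'(x_2)$ is at most $k^2/p^2$. For $i \in \{1,2\}$, fix all variables except $x_i$. By Hensel's lemma there are at most $k$ classes $x_i \bmod p^2$ with $p^2|F(\mathbf{x})$ and $p \nmid f_i'(x_i)$. Hence $\rho(p) \leq (k^2+2k)/p^2$.

The second bound follows by multiplicativity. For the third we use the first bound at the large primes and $1 - \rho(p) \geq p^{-2s}$ at the remaining ones.
\end{proof}

Fix $\theta \in (0,1]$ and let $\cB$ be a box with sides of length $\gg N^\theta$ on which $F \ll N$. Put $D_0 = N^{\theta/3}$. For $\cA \subset \cB$ define
\begin{align*}
\cA_d = \{\mathbf{x} \in \cA : d^2|F(\mathbf{x})\} \mbox{\quad and \quad}
E(\cA) = \Big| \bigcup_{d > D_0} \cA_d \Big|.
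\end{align*}
Splitting the variables into residue classes modulo $d^2$ shows that
\begin{align} \label{Bd}
|\cB_d| = \rho(d)|\cB| \big(1 + O(N^{-\theta/3})\big) \qquad (d \leq D_0).
\end{align}
By fixing all variables but one, we also see that $F$ takes any given value at most $O(N^{-\theta}|\cB|)$ times on $\cB$.

\begin{lemma} \label{sieve}
For $\cA \subset \cB$ and $1 \leq D \leq D_0$ we have
\begin{align*}
M(\cA) = \sum_{d \leq D} \mu(d)|\cA_d| + O\big(D^{-1/2}|\cB| + N^\epsilon E(\cA)\big).
\end{align*}
\end{lemma}

\begin{proof}
The zeros of $F$ contribute nothing to the left hand side, and $O(DN^{-\theta}|\cB|) = O(D^{-2}|\cB|)$ to the sum on the right. At all other points we detect squarefree values by the sum of $\mu(d)$ over $d^2|F(\mathbf{x})$. By \eqref{Bd} and Lemma \ref{local}, the terms with $D < d \leq D_0$ contribute $O(D^{-1/2}|\cB|)$. By the divisor bound, those with $d > D_0$ contribute $O(N^\epsilon E(\cA))$.
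\end{proof}

Suppose now that $s \geq 2h+1$ and that $\mathbf{x}$ is uniformly distributed on a product set $\cA \subset \cB$ whose last factor is $(0,N^{1/l}]$ or $(N^{1/l},2N^{1/l}]$, where $l = \deg f_s$. We decompose $F(\mathbf{x}) = X + Y + f_s(x_s)$ with
\begin{align} \label{def-XY}
X = c + \sum_{i \leq h} f_i(x_i), \qquad Y = \sum_{h < i < s} f_i(x_i).
\end{align}
If we can show that
\begin{align} \label{goal}
\kappa(X), \kappa(Y) \ll N^{-1/3+\eta},
\end{align}
then Theorem \ref{tail-Thm} with $g = f_s$ yields
\begin{align} \label{E-est}
E(\cA) \ll N^{\epsilon - \eta\theta/3} |\cB|.
\end{align}
In the case $\cA = \cB$ we take $D = D_0$ in Lemma \ref{sieve}, insert \eqref{Bd} and complete the sum over $d$ by Lemma \ref{local}. Thus \eqref{goal} implies the asymptotic formula \eqref{asymp}, with $\delta = \eta\theta/4$ for instance.

\begin{proof}[Proof of Theorem \ref{cube-Thm}]
Take $N = P^k$, $\cA = \cB = [1,P]^s$ and $2h = \min(2^j, j(j+1))$. Each of the sums in \eqref{def-XY} contains at least $h$ variables. By \eqref{Hoelder} and Lemma \ref{Hua}, both $\kappa(X)$ and $\kappa(Y)$ are $O(P^{-j+\epsilon})$. This implies \eqref{goal}, since $j \geq k/3$.
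\end{proof}

To reach \eqref{goal} with a linear number of variables, we use the classical method of diminishing ranges of Hardy and Littlewood; see \cite[Chapters 5 and 6]{V}.

\begin{lemma} \label{dimin}
Let $h,k \geq 2$ and suppose that $f_1,\dots,f_h$ have degrees $k_i$ with $1 \leq k_i \leq k$. Put $N_i = N^{(1-1/k)^{i-1}}$ for $i < h$ and $N_h = N_{h-1}$. Let the $x_i$ be independent and uniformly distributed on $(P_i,2P_i]$, where $P_i = N_i^{1/k_i}$. Then
\begin{align*}
\kappa\big(f_1(x_1) + \dots + f_h(x_h)\big) \ll N^{\lambda - 1 + \epsilon},
\end{align*}
where $\lambda = (1-1/k)^{h-2}(1-2/k)$.
\end{lemma}

\begin{proof}
Write $X_i = f_i(x_i) + \dots + f_h(x_h)$, so that $X_i \ll N_i$, and mark independent copies with a dash. Let $i \leq h-2$. The equation $X_i = X_i'$ forces $f_i(x_i) - f_i(x_i') \ll N_{i+1}$. The derivative of $f_i$ has absolute value $\gg N_i/P_i$ between $P_i$ and $2P_i$, and so $x_i - x_i' \ll P_iN_{i+1}/N_i$. The probability of this event is
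\begin{align*}
\ll N_{i+1}/N_i + 1/P_i \ll N_{i+1}/N_i,
\end{align*}
because $P_i \geq N_i^{1/k} = N_i/N_{i+1}$. Once $x_i$ and $x_i'$ are fixed, $X_{i+1} - X_{i+1}'$ has to take a prescribed value. By Cauchy's inequality this has probability at most $\kappa(X_{i+1})$. Hence $\kappa(X_i) \ll \kappa(X_{i+1}) N_{i+1}/N_i$, and by iteration
\begin{align*}
\kappa(X_1) \ll \kappa(X_{h-1}) N_{h-1}/N.
\end{align*}

For $i \in \{h-1,h\}$ we have
\begin{align*}
\int_0^1 |S_{f_i(x_i)}(\alpha)|^4 \,d\alpha \ll N_{h-1}^{-2/k+\epsilon}.
\end{align*}
If $k_i \geq 2$, this follows from Lemma \ref{Hua} with $j = 2$. If $k_i = 1$, then already the second moment is $O(1/N_{h-1})$. Now \eqref{Hoelder} gives $\kappa(X_{h-1}) \ll N_{h-1}^{-2/k+\epsilon}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-Thm}]
Put $h = \lfloor (s-1)/2 \rfloor \geq 2$. We claim that the number $\lambda$ in Lemma \ref{dimin} is at most $2/3$. If $s \geq \beta k + 2$, then $h \geq k\log(3/2)$ and
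\begin{align*}
\lambda \leq (1-1/k)^h \leq \exp(-h/k) \leq 2/3.
\end{align*}
Since $k \geq \beta k + 2$ for $k \geq 11$, it remains to consider $s \geq k$ with $k = 5,\dots,10$. Here $\lambda$ is at most
\begin{align*}
\frac35, \quad \frac23, \quad \frac{30}{49}, \quad \frac{21}{32}, \quad \frac{448}{729}, \quad \frac{81}{125},
\end{align*}
respectively, which confirms the claim.

Choose the ranges of $x_1,\dots,x_h$ as in Lemma \ref{dimin}, and choose those of $x_{h+1},\dots,x_{2h}$ in the same way. For $i > 2h$ take $\theta_i = 1/\deg f_i$. On the resulting box $\cB$ we have $F \ll N$, and \eqref{goal} holds by Lemma \ref{dimin}. With $\theta = \min_i \theta_i$ we obtain \eqref{asymp}. As $\fS > 0$ and no value is taken more than $O(N^{-\theta}|\cB|)$ times, there are infinitely many distinct squarefree values.

For the last assertion let $\cA$ be the set of points of $\cB$ with prime coordinates. Then $|\cA| \gg |\cB|(\log N)^{-s}$ and $E(\cA) \leq E(\cB)$. Let $\rho^*(d)$ be the proportion of $\mathbf{x} \in ((\Z/d^2\Z)^\times)^s$ with $d^2|F(\mathbf{x})$. This function is multiplicative, with $\rho^*(p) \leq 2^s\rho(p) \ll p^{-2}$. Take $D = (\log N)^{2s+2}$. The Siegel--Walfisz theorem gives $|\cA_d| = (1+o(1))\rho^*(d)|\cA|$ uniformly for $d \leq D$. From Lemma \ref{sieve} and \eqref{E-est} we deduce that
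\begin{align*}
M(\cA) = \Big( \prod_p (1-\rho^*(p)) + o(1) \Big) |\cA|.
\end{align*}
The product is positive by assumption, and we conclude as before.
\end{proof}

\section{Lower Bounds for Diagonal Forms} \label{Diag}

For pure powers we can replace diminishing ranges by smooth numbers, which have positive density in $[1,P]$. For fixed $\tau \in (0,1)$ let $\cS$ be the set of $x \in [1,P]$ without prime factors larger than $P^\tau$, and put
\begin{align*}
G(\alpha) = \sum_{x \in \cS} e(\alpha x^k).
\end{align*}
We quote two facts about this sum. The first is due to Wooley \cite[Theorem 2.1]{W1} and is stated in this form in \cite[Lemma 2.2]{BW}. The second is a special case of a result of Vaughan \cite[Lemma 5.4]{V2}.

\begin{lemma} \label{smooth}
Let $k \geq 3$ and $h \geq 1$ be integers, and define $\Delta \in (0,1)$ by $\Delta + \log \Delta = 1 - 2h/k$. For every $\epsilon > 0$ there is a $\tau > 0$ such that
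\begin{align} \label{smooth-mean}
\int_0^1 |G(\alpha)|^{2h} \,d\alpha \ll P^{2h - k + k\Delta + \epsilon}.
\end{align}
For every $\tau$ there is an $\omega > 0$ such that, for fixed coprime $a$ and $q$,
\begin{align} \label{smooth-major}
G(a/q) = \frac{\omega P}{q} \sum_{x=1}^q e(ax^k/q) + o(P).
\end{align}
\end{lemma}

The case $q = 1$ of \eqref{smooth-major} says that $|\cS| \sim \omega P$. By Fourier inversion, the general case shows that $x^k$ has the same limiting distribution modulo any fixed integer for $x \in \cS$ as for $x \in [1,P]$.

\begin{proof}[Proof of Theorem \ref{diag-Thm}]
For $k \leq 6$ the lower bound follows from Theorem \ref{cube-Thm} and Lemma \ref{local}. Let $k \geq 7$ and put $h = \lfloor (s-1)/2 \rfloor$. If $k = 7$, then $2h \geq 6 > 7\gamma$. If $k \geq 8$, then $k \geq \gamma k + 2$ and hence $2h \geq s-2 \geq \gamma k$. In both cases we get $\Delta \leq 2/3$, because $2/3 + \log(2/3) = 1 - \gamma$.

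Take $N = P^k$ and let $\eta$ be the constant from Theorem \ref{tail-Thm} for $l = k$. Fix $\tau$ such that \eqref{smooth-mean} holds with $\epsilon = \eta$, and consider
\begin{align*}
\cA = \cS^{2h} \times [1,P]^{s-2h} \subset \cB = [1,P]^s.
\end{align*}
Then $|\cA| \gg P^s$. The integral in \eqref{smooth-mean} does not change if $G(\alpha)$ is replaced by $G(a_i\alpha)$. By \eqref{Hoelder}, the random variables \eqref{def-XY} therefore satisfy
\begin{align*}
\kappa(X), \kappa(Y) \ll P^{-k + k\Delta + \eta} \leq N^{-1/3+\eta},
\end{align*}
and \eqref{E-est} holds. For fixed $d$, the remark after Lemma \ref{smooth} shows that $|\cA_d| = (\rho(d) + o(1))|\cA|$. This is uniform in $c$, since only the class of $c$ modulo $d^2$ matters. For fixed $D$ and $P \to \infty$, Lemmata \ref{local} and \ref{sieve} now give
\begin{align*}
M(\cA) = \big(\fS + O(D^{-1/2}) + o(1)\big)|\cA|.
\end{align*}
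We have $\fS \gg 1$ uniformly in $c$, so a sufficiently large choice of $D$ leads to $M(\cB) \geq M(\cA) \gg P^s$.

Finally, take $F = n - x_1^k - \dots - x_s^k$ and $P = (n/(2s))^{1/k}$. This polynomial is positive on $[1,P]^s$, and it is admissible because it takes the values $n$ and $n-1$. The lower bound for the number of representations of $n$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022), 1037--1073.

\bibitem{Bo} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. 296 (2017), 30--40.

\bibitem{Br} J. Br\"udern, \emph{A problem in additive number theory}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 27--33.

\bibitem{BW} J. Br\"udern and T. D. Wooley, \emph{Partitio Numerorum: sums of a prime and a number of $k$-th powers}, J. Eur. Math. Soc. 28 (2026), 2849--2875.

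\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem{D} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.

\bibitem{DS} K. Destagnol and E. Sofos, \emph{Rational points and prime values of polynomials in moderately many variables}, Bull. Sci. Math. 156 (2019), 102794.

\bibitem{E} P. Erd\H{o}s, \emph{Arithmetical properties of polynomials}, J. London Math. Soc. 28 (1953), 416--425.

\bibitem{Ga} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971), 77--81.

\bibitem{Gra} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), 991--1009.

\bibitem{Gre} G. Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford (2) 43 (1992), 45--65.

\bibitem{HB} D. R. Heath-Brown, \emph{The square sieve and consecutive square-free numbers}, Math. Ann. 266 (1984), 251--259.

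\bibitem{Ho} C. Hooley, \emph{On the power free values of polynomials}, Mathematika 14 (1967), 21--26.

\bibitem{Hu} L.-K. Hua, \emph{Additive Theory of Prime Numbers}, Amer. Math. Soc., Providence, 1965.

\bibitem{K} J. M. Kowalski, \emph{On the proportion of squarefree numbers among sums of cubic polynomials}, Ramanujan J. 54 (2021), 343--354.

\bibitem{KV} J. M. Kowalski and R. C. Vaughan, \emph{Squarefree density of polynomials}, arXiv:2309.10189.

\bibitem{O} OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{P} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.

\bibitem{SW} G. C. Sanjaya and X. Wang, \emph{On the squarefree values of $a^4+b^3$}, Math. Ann. 386 (2023), 1237--1265.

\bibitem{V2} R. C. Vaughan, \emph{A new iterative method in Waring's problem}, Acta Math. 162 (1989), 1--71.

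\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{W1} T. D. Wooley, \emph{The application of a new mean value theorem to the fractional parts of polynomials}, Acta Arith. 65 (1993), 163--179.

\bibitem{W2} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) 118 (2019), 942--1016.

\bibitem{X} S. Y. Xiao, \emph{Square-free values of decomposable forms}, Canad. J. Math. 70 (2018), 1390--1415.

\end{thebibliography}

\end{document}
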